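\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\DL}{\mathcal{D}_{\mathcal L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\qL}{q_{\mathcal L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\DeclareMathOperator*{\einf}{ess\,inf}
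\newcommand{\step}[1]{\medskip\noindent\textbf{\emph{Step #1}:}}

\begin{document}

\title[An integral criterion for sums of fractional $p$-Laplacians]{A sharp integral criterion for inequalities driven by sums of fractional $p$-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all continuous functions $f:(0,\infty)\to(0,\infty)$ for which
\[
\sum_{i=1}^n a_i(-\Delta_{p_i})^{s_i}u\ge f(u)\quad\text{in }\RN
\]
has a positive weak solution. Here $N\ge1$, $a_i>0$, $s_i\in(0,1]$ and $p_i\in(1,\infty)$ are arbitrary. With $\kappa\coloneqq\max_i(N-s_ip_i)/(p_i-1)$, a solution exists if and only if $\kappa>0$ and $\int_0^1f(t)\,t^{-1-N/\kappa}\,dt<\infty$. When $\kappa>0$, the same criterion holds in exterior domains. We assume neither monotonicity of $f$ nor continuity of $u$. The case $f(t)=t^q$ contains the dichotomy of Del Pezzo, Pichucho and Quaas and the endpoint theorem of Zhu, and removes their restrictions $N\ge2$ and $\max_is_ip_i<N$. The main tool is an estimate for domain variations of the Picone functional.
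\end{abstract}
\maketitle

%=====================================================================
\section{Introduction}

Liouville-type theorems for elliptic inequalities are usually stated in terms of a critical power. Behind that power lies a finer question: given an operator, for exactly which nonlinearities is there a positive super-solution? We answer it for every finite sum of local and fractional $p$-Laplacians.

In the local case the picture is well understood. For $1<p<N$ and $q>0$, the inequality $-\Delta_pu\ge u^q$ has a positive solution in $\RN$ precisely when $q$ exceeds the Serrin exponent $\frac{N(p-1)}{N-p}$ \cite{MP99,SZ02}. Armstrong and Sirakov \cite{AS11} proved nonexistence in exterior domains for every continuous positive $f$ that dominates the critical power near zero. Alarc\'on, Garc\'ia-Meli\'an and Quaas \cite{AGQ16} then found the optimal condition. For $N\ge3$, the inequality $-\Delta u\ge f(u)$ has a positive solution in an exterior domain if and only if
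\[
\int_0^1f(t)\,t^{-1-\frac N{N-2}}\,dt<\infty .
\]
They reduce the problem to an ordinary differential equation, and their method extends to $-\Delta_p$.

In the nonlocal case, the Serrin exponent of $(-\Delta)^s$ was found by Felmer and Quaas \cite{FQ11}. Power nonlinearities for $(-\Delta_p)^s$ were studied by Del Pezzo and Quaas \cite{DPQ26} and Liu \cite{Liu25}, and by Kim and Lee \cite{KL26}, whose nonexistence theorem includes the endpoint and allows degenerate kernels. For general $f$, Biswas and Quaas \cite{BQ24} extended the result of \cite{AS11} to $(-\Delta)^s$. Very recently, Jleli and Samet \cite{JS26} obtained the integral criterion for $(-\Delta)^s$ in the whole space. Their proof rests on the Riesz representation, so it is tied to a linear operator, and it does not cover exterior domains.

For sums, the Serrin exponent was found in \cite{GLX26} for $-\Delta+(-\Delta)^s$ and in \cite{BBF26} for two local operators. Del Pezzo, Pichucho and Quaas \cite{DPPQ26} treated the general operator
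\begin{equation}\label{eq:L}
\Lc u\coloneqq\sum_{i=1}^na_i(-\Delta_{p_i})^{s_i}u,\qquad a_i>0,\quad s_i\in(0,1],\quad p_i\in(1,\infty),
\end{equation}
where $(-\Delta_p)^1=-\Delta_p$. Set
\[
\kappa_i\coloneqq\frac{N-s_ip_i}{p_i-1},\qquad\kappa\coloneqq\max_{1\le i\le n}\kappa_i,\qquad\qL\coloneqq\frac N\kappa\quad\text{if }\kappa>0 .
\]
Assuming $N\ge2$ and $\max_is_ip_i<N$, they proved that $\Lc u\ge u^q$ has a positive continuous weak solution in $\RN$ when $q>\qL$, and has none when $0<q<\qL$. Under the same assumptions, Zhu \cite{Zhu26} has since used logarithmic barriers to show that there is none for $q=\qL$. Further work on local sums is discussed in \cite{Zhu26}.

\medskip
\noindent\textbf{Aim of this paper.} We characterize the existence of positive super-solutions of
\begin{equation}\label{eq:P}
\Lc u=f(u)\quad\text{in }\Omega
\end{equation}
for an arbitrary continuous $f:(0,\infty)\to(0,\infty)$. The set $\Omega$ is either $\RN$ or an exterior domain, by which we mean the complement of a compact set. Some or all of the $\kappa_i$ may be non-positive. Note that $\kappa>0$ only requires $\min_is_ip_i<N$.

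\medskip
\noindent\textbf{Main result.} The relevant condition is
\begin{equation}\label{eq:C}
\kappa>0\qquad\text{and}\qquad\int_0^1\frac{f(t)}{t^{1+\qL}}\,dt<\infty .
\end{equation}
Super-solutions are understood as in Definition~\ref{def:weak}. They need not be continuous or locally bounded.

\begin{theorem}[Integral criterion]\label{thm:main}
Let $N\ge1$, let $\Lc$ be given by \eqref{eq:L}, and let $f:(0,\infty)\to(0,\infty)$ be continuous.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{eq:C} fails, then \eqref{eq:P} has no positive weak super-solution in $\RN$. It has none in any exterior domain either, provided that $\kappa>0$ or $\liminf_{t\to\infty}f(t)>0$.
\item If \eqref{eq:C} holds, then \eqref{eq:P} has a continuous positive weak super-solution $u$ in $\RN$ such that $C^{-1}\le(1+|x|)^{\kappa}u(x)\le C$ for some $C>1$.
\end{enumerate}
\end{theorem}

For powers we obtain the whole range of parameters.

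\begin{corollary}[Lane--Emden inequality]\label{cor:LE}
Let $N\ge1$ and $q>0$, and let $\Omega$ be $\RN$ or an exterior domain. Then $\Lc u=u^q$ has a positive weak super-solution in $\Omega$ if and only if $q\kappa>N$. If $q\kappa\le N$, every non-negative weak super-solution in $\RN$ vanishes almost everywhere.
\end{corollary}

The last assertion also uses Proposition~\ref{prop:smp}. The decay in Theorem~\ref{thm:main}(ii) is the fastest possible, by Proposition~\ref{prop:had}.

\medskip
Both parts of the theorem face the same difficulty. Since $f$ may have tall narrow peaks, pointwise bounds for $u$ give no control of $f(u)$, and the barriers of \cite{DPPQ26,Zhu26} do not suffice. Our approach is to write a radial non-increasing function as $v=Uh$, with $U=\min\{1,|x|^{-\kappa}\}$. For $|x|>1$ we have, formally,
\[
f(v)\,\frac{-x\cdot\nabla v}U=\kappa\,f(v)\,h-f(v)\,x\cdot\nabla h .
\]
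Suppose that $h$ is comparable to $1$, and integrate. The substitution $t=v(r)$ turns the left-hand side into an integral comparable to the one in \eqref{eq:C}. The first term on the right is comparable to the mass $\int f(v)\,dx$. Through the equation, the last term is a domain variation of the energy. Proposition~\ref{prop:var} bounds this variation by a non-negative quantity $Q(h)$, which is in turn estimated by testing with $h$. The bound holds for each summand of $\Lc$ separately, so no relation between the summands is needed.

Several ingredients have precedents. The decomposition of the energy in Proposition~\ref{prop:var} is the Picone, or ground state, representation \cite{BF14,FS08}. Domain variations of nonlocal energies underlie Pohozaev identities such as the one in \cite{DFW21}, and $Q$ is modeled on the entropy dissipation for conservation laws \cite{Kru70}. For the linear operator $(-\Delta)^s$, Jleli and Samet \cite{JS26} also pass to a radial minorant and use a radial vector field of the form $x$ divided by a potential. In their argument, the symmetry of the Riesz kernel plays the role of Proposition~\ref{prop:var}.

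To our knowledge, Theorem~\ref{thm:main} is new even for a single operator $(-\Delta_p)^s$ with $s<1$ and $p\ne2$. On the other hand, we do not consider distributional super-solutions of linear problems, as in \cite{GLX26,JS26}, or measurable kernels, as in \cite{KL26}. The theorem leaves out one situation: exterior domains with $\kappa\le0$ and $\liminf_{t\to\infty}f(t)=0$. There \eqref{eq:C} is not the right condition. Already for $-\Delta$ in the plane, existence is decided by the behavior of $f$ at infinity \cite{AGQ16}.

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:prelim} contains the weak formulation and the basic properties of super-solutions. Section~\ref{sec:var} is devoted to the profile $U$ and the variation estimate. Parts (ii) and (i) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:existence} and~\ref{sec:liouville}, respectively. Section~\ref{sec:examples} collects some examples.

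%=====================================================================
\section{Preliminaries and notation}\label{sec:prelim}

We first introduce a notation that covers local and fractional summands at once. We then prove an energy inequality and deduce from it the positivity properties needed later.

\subsection{Energies and weak super-solutions}
We write $B_r=B_r(0)$ and $\Psi_p(\xi)=|\xi|^{p-2}\xi$. For a radial function $v$, its value on $\{|x|=r\}$ is denoted by $v(r)$. Let $F\coloneqq\{i:s_i<1\}$. For $i\in F$ we work on $\RN\times\RN$ with
\[
\D v\coloneqq v(x)-v(y),\qquad\langle v\rangle\coloneqq\tfrac12(v(x)+v(y)),\qquad d\omega_i\coloneqq|x-y|^{-N-s_ip_i}\,dx\,dy .
\]
For $i\notin F$ we work on $\RN$ with $\D v\coloneqq\nabla v$, $\langle v\rangle\coloneqq v$ and $d\omega_i\coloneqq dx$. In both cases $\D(vw)=\langle v\rangle\D w+\langle w\rangle\D v$. Normalization constants are absorbed in the $a_i$, and we set
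\[
[v]_i^{p_i}\coloneqq\int|\D v|^{p_i}\,d\omega_i,\qquad E_i(v)\coloneqq\frac{[v]_i^{p_i}}{p_i},\qquad\E_i(v,\varphi)\coloneqq\int\Psi_{p_i}(\D v)\cdot\D\varphi\,d\omega_i,
\]
together with $E\coloneqq\sum_ia_iE_i$ and $\E\coloneqq\sum_ia_i\E_i$.

As in \cite{DPPQ26}, $\DL(\Omega)$ consists of the functions $u:\RN\to\R$ that belong to $W^{s_i,p_i}_\loc(\Omega)$ for every $i$ and satisfy $\int_{\RN}|u|^{p_i-1}(1+|x|)^{-N-s_ip_i}\,dx<\infty$ for $i\in F$.

\begin{definition}\label{def:weak}
Given $f_0\in L^1_\loc(\Omega)$, we say that $\Lc u\ge f_0$ in $\Omega$ if $u\in\DL(\Omega)$ and
\begin{equation}\label{eq:weak}
\E(u,\varphi)\ge\int f_0\,\varphi\,dx\qquad\text{for every non-negative }\varphi\in C_c^\infty(\Omega).
\end{equation}
A \emph{weak super-solution} of \eqref{eq:P} is a function $u$ with $f(u)\in L^1_\loc(\Omega)$ and $\Lc u\ge f(u)$ in $\Omega$. It is \emph{positive} if $u\ge0$ a.e.\ in $\RN$ and $u>0$ a.e.\ in $\Omega$.
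\end{definition}

Let $\X(\Omega)$ be the space of bounded functions $\varphi$ with compact support in $\Omega$ and $E(\varphi)<\infty$, and let $\X\coloneqq\X(\RN)$. By mollification, \eqref{eq:weak} extends to non-negative $\varphi\in\X(\Omega)$.

\subsection{Properties of the forms}
We use the following facts. In the first three, the forms involved are assumed to converge absolutely.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*]
\item\label{P1} By convexity, $E(v+\varphi)\ge E(v)+\E(v,\varphi)$.
\item\label{P2} If $\varphi$ is a non-decreasing Lipschitz function of $v-w$, then $(\Psi_{p_i}(\D v)-\Psi_{p_i}(\D w))\cdot\D\varphi\ge0$.
\item\label{P3} If $\varphi\ge0$ and $v=w$ on $\{\varphi>0\}$, then
\[
\E(v,\varphi)-\E(w,\varphi)=2\sum_{i\in F}a_i\int\varphi(x)\big[\Psi_{p_i}(w(y)-w(x))-\Psi_{p_i}(v(y)-w(x))\big]\,d\omega_i .
\]
Indeed, the local terms agree, and only pairs with exactly one point in $\{\varphi>0\}$ contribute to the difference. The right-hand side is non-negative if $v\le w$.
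\item\label{P4} If $\varphi\in\X$ vanishes outside a set $A$, then $\|\varphi\|_{L^{p_i}}^{p_i}\le C|A|^{s_ip_i/N}[\varphi]_i^{p_i}$. For $s_i=1$ this is the Faber--Krahn inequality. For $s_i<1$ it follows from $\int_{\RN\setminus A}|x-y|^{-N-sp}\,dy\ge c|A|^{-sp/N}$, see \cite[Lemma~6.1]{DNPV12}.
\item\label{P5} If $v\ge0$ is bounded and tends to zero at infinity, its symmetric decreasing rearrangement satisfies $[v^*]_i\le[v]_i$. This is the P\'olya--Szeg\H{o} inequality; for $s_i<1$ see \cite{AL89} and \cite[Theorem~A.1]{FS08}. Rearrangement preserves order and distribution functions, and $\int vw\le\int v^*w$ when $w=w^*$.
\end{enumerate}

\begin{lemma}[Energy inequality]\label{lem:energy}
Let $\Lc u\ge f_0\ge0$ in $\Omega$. Let $\psi$ be bounded, with $E(\psi)<\infty$ and $\varphi\coloneqq(\psi-u)_+\in\X(\Omega)$. Then
\[
\int f_0\,\varphi\,dx+E(\min\{u,\psi\})+T\le E(\psi),
\]
where $T\ge0$ is the right-hand side of \ref{P3} for $v=\min\{u,\psi\}$ and $w=u$.
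\end{lemma}

\begin{proof}
Since $v+\varphi=\psi$, \ref{P3} and \ref{P1} give $\int f_0\varphi\le\E(u,\varphi)=\E(v,\varphi)-T\le E(\psi)-E(v)-T$.
\end{proof}

If $u\ge0$, the lemma applies to every non-negative $\psi\in C_c^\infty(\Omega)$.

\subsection{Strong minimum principle and continuity}
The next lemma is proved by De Giorgi's iteration; compare \cite{DKP16} for a single operator. What matters here is that $\delta_0$ does not depend on $t$ or $r$.

\begin{lemma}[Critical density]\label{lem:DG}
There is $\delta_0>0$ with the following property. Let $u\ge0$ in $\RN$, let $\Lc u\ge0$ in $B_r(z)$, and let $t>0$. If $|\{u<t\}\cap B_r(z)|\le\delta_0r^N$, then $u\ge t/2$ a.e.\ in $B_{r/2}(z)$.
\end{lemma}

\begin{proof}
Let $t_j=\frac t2(1+2^{-j})$, $r_j=\frac r2(1+2^{-j})$ and $A_j=\{u<t_j\}\cap B_{r_j}(z)$. Take $\psi\in C_c^\infty(B_{r_j}(z))$ with $0\le\psi\le t_j$, $\psi=t_j$ in $B_{r_{j+1}}(z)$ and $|\nabla\psi|\le C2^jt/r$. Let $\varphi=(\psi-u)_+$.

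Denote by $E'$ the energy in which the local integrals are restricted to $A_j$, and the double integrals to pairs with at least one point in $A_j$. Since $\varphi=0$ outside $A_j$, Lemma~\ref{lem:energy} gives $E'(\psi-\varphi)\le E'(\psi)$. Hence
\[
E(\varphi)=E'(\varphi)\le CE'(\psi)\le C^{j+1}|A_j|\sum_ia_it^{p_i}r^{-s_ip_i}.
\]
Let $k$ be the index of the largest term in this sum. Since $\varphi\ge2^{-j-2}t$ on $A_{j+1}$, \ref{P4} for the index $k$ shows that $Y_j\coloneqq|A_j|r^{-N}$ satisfies $Y_{j+1}\le C^{j+1}Y_j^{1+s_kp_k/N}$. Thus $Y_j\to0$ if $\delta_0$ is small.
\end{proof}

\begin{proposition}[Strong minimum principle]\label{prop:smp}
Let $u\ge0$ in $\RN$ and $\Lc u\ge0$ in $\Omega$. If $u>0$ a.e.\ in $\Omega$, then $u$ has positive essential infimum on every compact subset of $\Omega$. If $\Omega=\RN$, then either $u>0$ a.e.\ or $u=0$ a.e.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:DG} with $t$ small. For the second, let $B$ be any ball in which $u$ does not vanish a.e. Choose $d>0$ with $|\{u\ge d\}\cap B|>0$. We apply Lemma~\ref{lem:energy} with $\psi=t\chi$, where $0\le\chi\le1$ is a cut-off function equal to $1$ in $B$, and let $t\to0^+$.

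If there is $i\in F$, then
\[
c\,t\,(d^{p_i-1}-t^{p_i-1})\,|\{u=0\}\cap B|\le T\le E(t\chi)=o(t),
\]
so $u>0$ a.e.\ in $B$. If $F=\emptyset$, let $p=\min_ip_i$. Then $E(t\chi)\le Ct^p$, so $\min\{u/t,1\}$ is bounded in $W^{1,p}(B)$. Its limit $\mathbf 1_{\{u>0\}}$ belongs to $W^{1,p}(B)$, and is therefore constant in $B$.
\end{proof}

\begin{lemma}[Absence of jumps]\label{lem:cont}
Let $v$ be bounded, radial and non-increasing, with $E(v)<\infty$. If $\Lc v\ge0$ in an open annulus centered at the origin, then $v$ is continuous there.
\end{lemma}

\begin{proof}
This is clear if some $s_i=1$, so assume that all indices are fractional. Suppose that $v$ has a jump of size $d>0$ at the radius $r$. Let $\Phi_t$ be the flow of $\xi(|x|)x$, where $\xi\ge0$ is smooth, $\xi(r)=1$, and the field has compact support in the annulus. For small $t>0$, the function $v_t\coloneqq v\circ\Phi_{-t}$ satisfies $v_t\ge v$, and a change of variables gives $E(v_t)\le E(v)+Ct$. Hence
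\[
E(v_t)-E(v)-\E(v,v_t-v)\le Ct .
\]
Every integrand on the left is non-negative. Consider the pairs with $x\in\Phi_t(B_r)\setminus B_r$ and $y\in\Phi_{2t}(B_r)\setminus\Phi_t(B_r)$. On this set $\D v\to0$ and $\D v_t\to d$ essentially uniformly as $t\to0^+$, and its $\omega_1$-measure is at least $ct^{1-s_1p_1}$. We obtain $t^{1-s_1p_1}\le Ct$, which fails for small $t$.
\end{proof}

%=====================================================================
\section{The fundamental profile and the variation estimate}\label{sec:var}

In this section we assume $\kappa>0$ and set
\[
U(x)\coloneqq\min\{1,|x|^{-\kappa}\}.
\]
We fix an index $i$ and write $s=s_i$, $p=p_i$ and $\Psi=\Psi_p$. Constants depend only on $N$ and $\{(s_j,p_j)\}_{j=1}^n$. In particular, they do not depend on the weights $a_j$.

\subsection{The flux of the profile}
Each summand of $\Lc$ maps $U$ to a finite measure. Its sign will play no role.

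\begin{lemma}[Fundamental profile]\label{lem:U}
We have $E_i(U)<\infty$, and
\begin{equation}\label{eq:Umeas}
|\E_i(U,\varphi)|\le C\|\varphi\|_\infty\qquad\text{for every radial }\varphi\in\X .
\end{equation}
Moreover, there are $\sigma>0$ and a function $\nu_i\in C^1(\{|x|>1\})$ such that $\E_i(U,\varphi)=\int\nu_i\varphi\,dx$ for every radial $\varphi\in\X$ vanishing in $B_2$, and
\begin{equation}\label{eq:nu}
|\nu_i(x)|+|x||\nabla\nu_i(x)|\le C|x|^{-N-\sigma}\qquad\text{for }|x|\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma\coloneqq(p-1)(\kappa-\kappa_i)\ge0$. For smooth radial $\varphi$ with compact support, and also for $\varphi=U$, we have
\begin{equation}\label{eq:flux}
\E_i(U,\varphi)=-\int_0^\infty M(r)\varphi'(r)\,dr .
\end{equation}
Here $M(r)=|S^{N-1}|\kappa^{p-1}r^{-\gamma}\mathbf 1_{\{r>1\}}$ if $s=1$. If $s<1$, Fubini's theorem gives \eqref{eq:flux} with
\[
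M(r)=2\iint_{\{|x|<r<|y|\}}\frac{(U(x)-U(y))^{p-1}}{|x-y|^{N+sp}}\,dx\,dy .
\]
It suffices to show that $M$ is bounded, has bounded variation, is smooth in $(1,\infty)$, and satisfies
\begin{equation}\label{eq:M}
r|M'(r)|+r^2|M''(r)|\le Cr^{-\sigma}\qquad\text{for }r\ge2 .
\end{equation}
The lemma then follows from \eqref{eq:flux} by integration by parts and mollification, with $\nu_i=M'(r)/(|S^{N-1}|r^{N-1})$. These properties are evident for $s=1$, so let $s<1$.

The function $M$ is non-decreasing in $(0,1]$. Since $U$ is bounded and Lipschitz,
\[
M(1)\le C\int_{\RN}\min\{|z|,1\}^p|z|^{-N-sp}\,dz<\infty.
\]
For $r\ge1$, scaling gives $M(r)=r^{-\gamma}H(r)$, where
\[
H(r)=2\iint_{\{|x|<1<|y|\}}\frac{(\min\{r^\kappa,|x|^{-\kappa}\}-|y|^{-\kappa})^{p-1}}{|x-y|^{N+sp}}\,dx\,dy .
\]
The function $H$ is non-decreasing, and it is finite for the same reason as $M(1)$. So $M$ has bounded variation in $(0,2]$. For $r>1$, only the region $|x|<1/r$ contributes to $H'$. Rescaling $x$, we find $rH'(r)=r^{\gamma-sp}k(r)$ with
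\[
k(r)=2\kappa(p-1)\iint_{\{|x|<1<|y|\}}\frac{(1-(r|y|)^{-\kappa})^{p-2}}{|x/r-y|^{N+sp}}\,dx\,dy .
\]
The function $k$ is smooth in $(1,\infty)$, and $k$ and $rk'$ are bounded in $[2,\infty)$. Thus
\[
rM'=-\gamma M+r^{-sp}k .
\]
If $\gamma=0$, this gives \eqref{eq:M} with $\sigma=sp$. If $\gamma>0$, integrating $H'$ gives $M\le Cr^{-\sigma}$ for any fixed $\sigma\in(0,\min\{\gamma,sp\})$, and \eqref{eq:M} follows again.
\end{proof}

From now on we use the same $\sigma$ for all indices.

\subsection{The variation estimate}
Let $h$ be radial, with $0\le h\le2$ and $h-1\in\X$. We define
\begin{equation}\label{eq:Q}
Q_i(h)\coloneqq\E_i(Uh,h-1)-\frac1{p_i}\E_i(U,h^{p_i}-1),\qquad Q\coloneqq\sum_ia_iQ_i .
\end{equation}
Let $L\ge2$, and let $\zeta\in C_c^\infty(\RN)$ be radial, with
\begin{equation}\label{eq:zeta}
0\le\zeta\le1,\qquad|x||\nabla\zeta|\le2,\qquad\zeta=0\ \text{in }B_L .
\end{equation}
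Let $\Phi_t$ be the flow of the field $X\coloneqq\zeta x/U$, and set $h_t\coloneqq h\circ\Phi_{-t}$. Note that
\begin{equation}\label{eq:X}
X\cdot\nabla U=-\kappa\zeta,\qquad|\nabla X|\le C/U .
\end{equation}

\begin{proposition}[Variation estimate]\label{prop:var}
In this setting, $Q_i(h)\ge0$ and
\[
\limsup_{t\to0}\frac{|E_i(Uh_t)-E_i(Uh)|}{|t|}\le C\big(Q_i(h)+L^{-\sigma}\big),
\]
where $C$ does not depend on $h$, $\zeta$ or $L$.
\end{proposition}

\begin{proof}
\step1 Reduction to a pointwise bound. Define the Picone functional $P$ by
\[
E_i(Uh)=P(h)+\tfrac1p\E_i(U,Uh^p).
\]
By Lemma~\ref{lem:U},
\[
\E_i(U,Uh_t^p)-\E_i(U,Uh^p)=\int_{\{|x|>L\}}\nu_iU\,(h_t^p-h^p)\,dx .
\]
A change of variables shows that the derivative of this expression at $t=0$ is $\int\dv(\nu_i\zeta x)\,h^p\,dx$. By \eqref{eq:nu}, its absolute value is at most $CL^{-\sigma}$.

It remains to treat $P$. In the integrals $P(h_t)$ and $Q_i(h_t)$ we change variables by $\Phi_t$, so that $h_t$ becomes $h$ and $U$ becomes $U\circ\Phi_t$. We claim that the new integrand of $Q_i$ is non-negative, and that $C$ times this integrand bounds the absolute value of the $t$-derivative of the new integrand of $P$. Given the claim, Fubini's theorem yields
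\[
|P(h_t)-P(h)|\le C\Big|\int_0^tQ_i(h_\tau)\,d\tau\Big| .
\]
For $|t|\le1$, the function $U\circ\Phi_t$ is a uniformly Lipschitz function of $U$. So the new integrand of $Q_i$ is dominated by a multiple of $(|\D U|+|\D h|)^p$. Hence $Q_i(h_t)\to Q_i(h)$, and the proposition follows. By the group property of the flow, it is enough to prove the claim at $t=0$.

\step2 The fractional case. Let $|x|<|y|$. If $|y|\le1$, both points are fixed by the flow, and the integrand of $Q_i$ is $|\D h|^p\ge0$. Otherwise $A\coloneqq U(x)>B\coloneqq U(y)$. With $a=h(x)$ and $b=h(y)$, the integrands of $P$ and $Q_i$ with respect to $\omega_i$ are
\begin{align*}
\Pi(A,B)&=\tfrac1p|Aa-Bb|^p-\tfrac1p(A-B)^{p-1}(Aa^p-Bb^p),\\
\Theta(A,B)&=\Psi(Aa-Bb)(a-b)-\tfrac1p(A-B)^{p-1}(a^p-b^p).
\end{align*}
Direct differentiation gives $\partial_A\Pi+\partial_B\Pi=\Theta$, and homogeneity gives $A\partial_A\Pi+B\partial_B\Pi=p\Pi$. Therefore
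\begin{equation}\label{eq:euler}
(A-B)\,\partial_A\Pi=p\Pi-B\Theta .
\end{equation}
The function $\tau\mapsto\Pi(A-B+\tau,\tau)$ is convex and vanishes at $\tau=0$. Its derivative there is
\[
(A-B)^{p-1}\big[a^{p-1}(a-b)-\tfrac1p(a^p-b^p)\big]\ge0,
\]
and its derivative at $\tau=B$ is $\Theta$. Consequently,
\begin{equation}\label{eq:PiTheta}
0\le\Pi\le B\,\Theta .
\end{equation}
By \eqref{eq:X}, the derivative of $\Pi(U(\Phi_tx),U(\Phi_ty))$ at $t=0$ equals
\[
-\kappa\big[\zeta(y)\,\Theta+(\zeta(x)-\zeta(y))\,\partial_A\Pi\big].
\]
By \eqref{eq:zeta}, $|\zeta(x)-\zeta(y)|\le C\log(A/B)\le C(A-B)/B$. So \eqref{eq:euler} and \eqref{eq:PiTheta} bound this derivative in absolute value by $C\Theta$. The kernel and the two Jacobians contribute the further term
\[
\Pi\cdot\Big[\dv X(x)+\dv X(y)-(N+sp)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\Big].
\]
Since $|\nabla X|\le C/B$ in the ball of radius $|y|$, this term is also bounded by $C\Theta$, by \eqref{eq:PiTheta}.

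\step3 The local case. With $\alpha=hU'$ and $\beta=Uh'$, the integrands of $P$ and $Q_i$ are
\[
\Pi=\tfrac1p\big(|\alpha+\beta|^p-|\alpha|^p\big)-\Psi(\alpha)\beta,\qquad\Theta=U^{-1}\beta\,\partial_\beta\Pi .
\]
Convexity in $\beta$ gives $0\le\Pi\le U\Theta$. Homogeneity then gives $|\alpha\,\partial_\alpha\Pi|=|p\Pi-U\Theta|\le pU\Theta$, where the left-hand side is read as $0$ if $\alpha=0$. The change of variables multiplies $\alpha$, $\beta$ and $dx$ by positive factors, which equal $1$ in $B_2$. Outside $B_2$, with $\xi=|X|$, their logarithmic derivatives at $t=0$ are
\[
\xi U''/U',\qquad\xi U'/U-\xi',\qquad\dv X .
\]
Each of them is bounded in absolute value by $C/U$, and the claim follows.
\end{proof}

%=====================================================================
\section{Existence of super-solutions}\label{sec:existence}

We minimize the energy between the obstacles $U$ and $(1+\varepsilon)U$. The variation estimate shows that the reaction term of the minimizer has small mass. This keeps the minimizer away from the upper obstacle, so that it is a super-solution.

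\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
We will fix first a small $\varepsilon>0$, with $1+\varepsilon\le\min\{2,2^\kappa\}$, and then a large $L\ge2$. Choose a continuous $g$ with $0\le g\le f$, $g=f$ in $(0,U(8L)]$ and $g=0$ in $[U(4L),\infty)$. Set
\[
G(t)\coloneqq\int_0^tg(\tau)\,d\tau,\qquad\lambda(L)\coloneqq L^{-\sigma}+\int_0^{U(4L)}f(t)\,t^{-1-\qL}\,dt .
\]
By \eqref{eq:C}, $\lambda(L)\to0$ as $L\to\infty$. Polar coordinates and Fubini's theorem give
\begin{equation}\label{eq:G}
\int_{\{|x|>1\}}\frac{G(2U)}U\,dx\le C\int_0^\infty G(t)\,t^{-2-\qL}\,dt\le C\lambda(L).
\end{equation}
In particular, $G(2U)\in L^1(\RN)$.

\step1 The obstacle problem. Let
\[
W\coloneqq\min\big\{(1+\varepsilon)U,\ \max\{U,U(L)\}\big\}.
\]
This function is radial and non-increasing. It equals $U$ in $B_L$ and $(1+\varepsilon)U$ outside $B_{2L}$. For $8L<R\le\infty$ we consider
\[
J(v)\coloneqq E(v)-\int G(v)\,dx,\qquad\K_R\coloneqq\{v:\ E(v)<\infty,\ U\le v\le W,\ v=U\text{ outside }B_R\}.
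\]
Let $R<\infty$. By \ref{P5}, rearrangement maps $\K_R$ into itself and does not increase $J$. Helly's theorem and lower semicontinuity therefore provide a radial non-increasing minimizer $v=v_R$. We set
\[
h\coloneqq v/U\in[1,1+\varepsilon],\qquad\mu\coloneqq\int_{B_R}g(v)\,dx<\infty .
\]
If $\varphi\in\X$ lies between $0$ and a multiple of $v-U$, then $v-t\varphi\in\K_R$ for small $t>0$. Hence
\begin{equation}\label{eq:sub}
\E(v,\varphi)\le\int g(v)\varphi\,dx\le\mu\|\varphi\|_\infty .
\end{equation}
We take $\varphi=h-1$. Since $h=1$ in $B_L$, \eqref{eq:Q} and \eqref{eq:nu} give
\begin{equation}\label{eq:Qsmall}
Q(h)\le\varepsilon\mu+CL^{-\sigma}.
\end{equation}

\step2 The mass is small. Choose $\zeta$ as in \eqref{eq:zeta}, with $\zeta=0$ in $B_{2L}$ and $\zeta=1$ for $4L\le|x|\le R$. For $t<0$, the map $\Phi_{-t}$ fixes $B_{2L}$ and does not decrease $|x|$. Thus $Uh_t\in\K_R$, and
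\begin{equation}\label{eq:inner}
\int G(Uh_t)\,dx-\int G(v)\,dx\le E(Uh_t)-E(v).
\end{equation}
Changing variables and using \eqref{eq:X}, we have
\[
\frac d{dt}\Big|_{t=0}\int G(Uh_t)\,dx=\int\big(G(v)\dv X-\kappa\,\zeta\,g(v)\,h\big)\,dx .
\]
Since $g(v)=0$ in $B_{4L}$, we also have $\mu\le\int\zeta g(v)h\,dx$. We divide \eqref{eq:inner} by $|t|$ and let $t\to0^-$. Proposition~\ref{prop:var}, \eqref{eq:G} and \eqref{eq:Qsmall} give
\[
\kappa\mu\le\int G(v)\dv X\,dx+C\big(Q(h)+L^{-\sigma}\big)\le C_1\big(\varepsilon\mu+\lambda(L)\big),
\]
with $C_1$ independent of $\varepsilon$, $L$ and $R$. We now fix $\varepsilon$ with $C_1\varepsilon\le\kappa/2$, and obtain
\begin{equation}\label{eq:mass}
\mu\le C\lambda(L).
\end{equation}

\step3 The upper obstacle is not reached. We claim that, for $L$ large and every finite $R>8L$,
\begin{equation}\label{eq:gap}
v\le(1+\tfrac\varepsilon2)U\qquad\text{for }|x|\ge4L .
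\end{equation}
Suppose that this fails at a radius $r\ge4L$. Let $w\coloneqq v-U$, $\tau\coloneqq\varepsilon U(r)/4$ and $b\coloneqq8^{1/\kappa}$. Choose $\vartheta\in(\frac12,1)$ with $(1+\frac\varepsilon2)\vartheta^\kappa\ge1+\frac\varepsilon4$. Since $v$ is non-increasing and $w\le\varepsilon U$,
\[
w\ge\tau\quad\text{for }\vartheta r\le|x|\le r,\qquad w\le\tau/2\quad\text{for }|x|\ge br .
\]
For $\varphi\coloneqq\min\{w,\tau\}$, the bounds \eqref{eq:sub}, \eqref{eq:nu} and \eqref{eq:mass} yield
\begin{equation}\label{eq:trunc}
\E(v,\varphi)-\E(U,\varphi)\le C\tau\lambda(L).
\end{equation}
All integrands on the left are non-negative, by \ref{P2}. We keep a single index $k$ with $\kappa_k=\kappa$, and write $s=s_k$, $p=p_k$. Then $U(r)^{p-1}r^{N-sp}=1$. Below, $c>0$ may depend on $\varepsilon$, but not on $r$, $L$ or $R$.

If $s<1$, consider the pairs with $\vartheta r<|x|<r$ and $br<|y|<2br$. They form a set of $\omega_k$-measure at least $cr^{N-sp}$. On this set $0\le\D U\le2^\kappa U(r)$ and $\D w\ge\D\varphi\ge\tau/2$, so $\Psi_p(\D v)-\Psi_p(\D U)\ge cU(r)^{p-1}$. Hence the left-hand side of \eqref{eq:trunc} is at least $c\tau$.

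If $s=1$, let $S\subset(r,br)$ be the set of radii where $-\varphi'\ge\tau/(4br)$. Since $\varphi(r)-\varphi(br)\ge\tau/2$, we have $\int_S|\varphi'|\ge\tau/4$. On $S$ we have $w'=\varphi'$ and $0\le-U'\le\kappa U(r)/r$, so
\[
(\Psi_p(v')-\Psi_p(U'))\,\varphi'\ge c\,(U(r)/r)^{p-1}|\varphi'| .
\]
Integrating in polar coordinates, we again get the lower bound $c\tau$.

In both cases $c\le C\lambda(L)$. We fix $L$ so large that this is false, which proves \eqref{eq:gap}.

\step4 Passage to the limit. The energies $E(v_R)$ are bounded, since $J(v_R)\le J(U)$. Along a sequence $R\to\infty$, the functions $v_R$ converge a.e.\ to a radial non-increasing $v\in\K_\infty$. This limit satisfies \eqref{eq:gap} and $J(v)\le\liminf J(v_R)$.

Given $V\in\K_\infty$, the function $V_j\coloneqq U+(V-U-1/j)_+$ belongs to $\K_R$ for all large $R$. Also $J(V_j)\to J(V)$, by dominated convergence. Hence $v$ minimizes $J$ in $\K_\infty$. By \eqref{eq:gap}, we may add to $v$ a small multiple of any non-negative test function supported in $\{|x|>4L\}$. Thus $\Lc v\ge g(v)$ there, and $v$ is continuous there by Lemma~\ref{lem:cont}. Since $v\le2U$, there is $L_1>4L$ such that
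\[
\Lc v\ge f(v)\qquad\text{in }\{|x|>L_1\}.
\]

\step5 From the exterior of a ball to $\RN$. Let $u_1\coloneqq v(\cdot-z)$, $u_2\coloneqq v(\cdot+z)$ and $u\coloneqq\min\{u_1,u_2\}$. We take $|z|>L_1$ so large that, for some $d>0$,
\[
u_1-u_2\ge d\ \text{ in }B_{2L_1}(z),\qquad u_2-u_1\ge d\ \text{ in }B_{2L_1}(-z).
\]
Since $u(x)=v(\max\{|x-z|,|x+z|\})$, the function $u$ is continuous and comparable to $(1+|x|)^{-\kappa}$. It also has finite energy.

Let $0\le\varphi\in C_c^\infty(\RN)$ and $\theta_j\coloneqq\min\{1,j(u_2-u_1)_+\}$. For $j\ge1/d$ we may test the inequality for $u_1$ with $\varphi\theta_j$, and the one for $u_2$ with $\varphi(1-\theta_j)$. Adding them gives
\[
\int f(u)\varphi\,dx\le\limsup_{j\to\infty}\big[\E(u_1,\varphi\theta_j)+\E(u_2,\varphi(1-\theta_j))\big].
\]
With $\Psi=\Psi_{p_i}$, the $i$-th integrand in the bracket is
\[
\big[\langle\theta_j\rangle\Psi(\D u_1)+(1-\langle\theta_j\rangle)\Psi(\D u_2)\big]\cdot\D\varphi+\langle\varphi\rangle\big[\Psi(\D u_1)-\Psi(\D u_2)\big]\cdot\D\theta_j .
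\]
The second term is non-positive by \ref{P2}, and the first has an integrable majorant independent of $j$.

The pointwise upper limit of the integrand is at most $\Psi(\D u)\cdot\D\varphi$. This is immediate for a local index, and for pairs with both points inside, or both outside, the set $\{u_1<u_2\}$. If $x$ is in this set and $y$ is not, the limit is $\varphi(x)\Psi(\D u_1)-\varphi(y)\Psi(\D u_2)$, and the bound follows from $\D u_1\le\D u\le\D u_2$. By Fatou's lemma, $\int f(u)\varphi\,dx\le\E(u,\varphi)$.
\end{proof}

%=====================================================================
\section{The Liouville-type theorem}\label{sec:liouville}

We now prove part (i) of Theorem~\ref{thm:main}. Throughout the section, $u$ is a positive weak super-solution of \eqref{eq:P}, and at least one of the following holds:
\begin{equation}\label{eq:cases}
\Omega=\RN,\qquad\kappa>0,\qquad\liminf_{t\to\infty}f(t)>0 .
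\end{equation}
Our goal is to deduce \eqref{eq:C}.

Replacing $u$ by $Au(\rho\,\cdot)$, with $A,\rho>0$, changes the weights $a_i$ and replaces $f$ by $f(\cdot/A)$. This affects neither \eqref{eq:cases} nor \eqref{eq:C}. By Proposition~\ref{prop:smp}, we may therefore assume that
\begin{equation}\label{eq:norm}
\RN\setminus\Omega\subset B_{1/4},\qquad u\ge\Lambda\quad\text{a.e.\ in }B_2\setminus B_{1/2},
\end{equation}
where $\Lambda>2$ satisfies $(\Lambda-1)^{p_i-1}-1\ge2\cdot3^{N+s_ip_i}$ for every $i$. We set
\[
\tilde u\coloneqq\begin{cases}1&\text{in }B_1,\\ \min\{u,1\}&\text{in }\RN\setminus B_1,\end{cases}\qquad m(r)\coloneqq\einf_{B_r}\tilde u .
\]
Then $\tilde u=1$ in $B_2$ and $\tilde u\in\DL(\RN)$.

\subsection{Reduction to radial super-solutions}

\begin{lemma}\label{lem:zero}
We have $m(r)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Suppose instead that $u\ge\alpha>0$ outside $B_1$. Let $b>\alpha$, and let $|z|=4r$ be large. We apply Lemma~\ref{lem:energy} with a standard cut-off $\psi$ equal to $2b$ in $B_r(z)$ and supported in $B_{2r}(z)$. This gives
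\[
b\,\Big(\min_{[\alpha,b]}f\Big)\,|\{u<b\}\cap B_r(z)|\le E(\psi)=o(r^N).
\]
By Lemma~\ref{lem:DG}, $u\ge b/2$ in $B_{r/2}(z)$ for $r$ large. Since $b$ is arbitrary, $u\to\infty$ at infinity, up to a null set.

If $\Omega=\RN$, let $\theta\equiv1$. Otherwise let $0\le\theta\le1$ be smooth, with $\theta=0$ in $B_{1/2}$ and $\theta=1$ outside $B_1$. Since $u\in\DL(\Omega)$, the number
\[
C_0\coloneqq\sum_ia_i\int|\D u|^{p_i-1}|\D\theta|\,d\omega_i
\]
is finite. For $t>0$ let $w\coloneqq(t-u)_+$, so that $\theta w\in\X(\Omega)$. We test with $\theta w$ and use $\Psi_{p_i}(\D u)\cdot\D w\le-|\D w|^{p_i}$ and $0\le w\le t$. This yields
\begin{equation}\label{eq:large}
\int f(u)\,\theta w\,dx+\sum_ia_i\int\langle\theta\rangle|\D w|^{p_i}\,d\omega_i\le C_0t .
\end{equation}

If $\Omega=\RN$, then $C_0=0$, and \eqref{eq:large} fails for large $t$. In any case, dividing by $t$ and letting $t\to\infty$ gives $\int f(u)\theta\,dx\le C_0$. This is impossible if $\liminf_{t\to\infty}f(t)>0$.

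Finally, let $\kappa>0$, and choose $(s,p)=(s_k,p_k)$ with $sp<N$. Let $w_j$ be the mean of $w$ over $B_{2^{j+1}}\setminus B_{2^j}$. We use the Poincar\'e inequality in $B_{2^{j+2}}\setminus B_{2^j}$, which is connected if $s=1$ because then $N\ge2$. Together with \eqref{eq:large}, it gives
\[
|w_j-w_{j+1}|\le C2^{-j(N-sp)/p}\,t^{1/p}\qquad\text{for }j\ge0 .
\]
Since $w_j=0$ for large $j$, we get $w_0\le Ct^{1/p}$. This contradicts $w_0/t\to1$ as $t\to\infty$.
\end{proof}

The next lemma combines one step of the classical monotone iteration with rearrangement.

\begin{lemma}[Radial minorant]\label{lem:radial}
Let $R>2$, and let $g$ be Lipschitz, with compact support in $(0,1)$ and $0\le g\le f$. There is a radial non-increasing $v\in\X$, vanishing outside $B_R$, such that
\[
\mathbf 1_{B_1}\le v\le\tilde u,\qquad\Lc v\ge g(v)\quad\text{in }B_R .
\]
Moreover, $v$ is continuous in $B_R$, and $v(r)\le m(r)$ for $0<r<R$.
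\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:utilde}
\E(\tilde u,\varphi)\ge\int g(\tilde u)\varphi\,dx\qquad\text{if }0\le\varphi\in\X\text{ and }\varphi=0\text{ on }\{\tilde u=1\}.
\end{equation}
On $\{\varphi>0\}$ we have $|x|\ge2$ and $\tilde u=u<1$. So it suffices to show that $\E(\tilde u,\varphi)\ge\E(u,\varphi)$. The bracket in \ref{P3} is $\Psi_{p_i}(u(y)-u(x))-\Psi_{p_i}(\tilde u(y)-u(x))$. It is non-negative for $|y|\ge1$, at least $(\Lambda-1)^{p_i-1}-1$ in $B_1\setminus B_{1/2}$, and at least $-2$ in $B_{1/2}$. As $y$ ranges over $B_1$, the kernel varies by a factor of at most $3^{N+s_ip_i}$. Thus \eqref{eq:utilde} follows from the choice of $\Lambda$.

Let $\mathcal C$ be the set of radial non-increasing $v\in\X$ that vanish outside $B_R$ and satisfy $\mathbf 1_{B_1}\le v\le\tilde u$. It is non-empty, since $\tilde u=1$ in $B_2$. With $G(t)=\int_0^tg$, the functional $J(v)=E(v)-\int G(v)\,dx$ has a minimizer $v$ in $\mathcal C$, by Helly's theorem.

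Choose $K>0$ such that $\hat g(t)\coloneqq g(t)+Kt$ is non-decreasing. Let $w$ be the unique minimizer of the strictly convex functional
\[
I(w)\coloneqq E(w)+\int\Big(\frac K2w^2-\hat g(v)w\Big)dx
\]
among the functions $w\in L^2(\RN)$ with $w\ge\mathbf 1_{B_1}$ and $w=0$ outside $B_R$. Since $\hat g(v)\le K$, truncation shows that $w\le1$. Since $\hat g(v)$ is radial and non-increasing, \ref{P5} shows that $w=w^*$.

The function $\varphi\coloneqq(w-\tilde u)_+$ is admissible in \eqref{eq:utilde}, and $w-t\varphi$ is a competitor for $w$ when $0<t<1$. Subtracting the two resulting inequalities, we get
\[
\E(w,\varphi)-\E(\tilde u,\varphi)+K\int\varphi^2\,dx\le\int\big(\hat g(v)-\hat g(\tilde u)\big)\varphi\,dx\le0 .
\]
By \ref{P2}, $\varphi=0$. Hence $w\in\mathcal C$.

The convexity of $G(t)+Kt^2/2$ now gives $0\le J(w)-J(v)\le I(w)-I(v)$. By uniqueness, $v=w$. Varying $I$ in non-negative directions supported in $B_R$, we obtain $\Lc v\ge g(v)$ in $B_R$. The last assertions follow from Lemma~\ref{lem:cont} and the monotonicity of $v$.
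\end{proof}

\subsection{A Hadamard-type lower bound}
For continuous entire super-solutions, with $N\ge2$ and $\max_is_ip_i<N$, a bound of the following type was obtained by barriers in \cite[Proposition~3.2]{Zhu26}. We use the monotonicity of the flux instead, which also forces $\kappa>0$.

\begin{proposition}[Lower bound]\label{prop:had}
There are $c_0>0$ and $r_0>1$, independent of $g$ and $R$, such that the function $v$ of Lemma~\ref{lem:radial} satisfies
\begin{equation}\label{eq:had}
v(r)\ge c_0r^{-\kappa}\qquad\text{for }r_0\le r\le R/8 .
\end{equation}
In particular, $\kappa>0$ and $u(x)\ge c_0|x|^{-\kappa}$ for a.e.\ $|x|\ge r_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:zero}, we can fix $r_0>1$ with $m(r_0)<1/2$. Let $r_0\le r\le R/8$ and $t>v(r)$, and set
\[
S\coloneqq\sum_it^{p_i-1}r^{N-s_ip_i}\le\sum_i(tr^\kappa)^{p_i-1}.
\]
Let $\chi$ be a radial non-increasing cut-off function with $\chi=1$ in $B_{2r}$, $\chi=0$ outside $B_{3r}$ and $|\nabla\chi|\le C/r$. The function $\phi\coloneqq(2v-1)_+$ equals $1$ in $B_1$, vanishes outside $B_{r_0}$, and satisfies $\phi\le\chi$. Testing with $\chi-\phi$ and using \ref{P4}, we obtain
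\begin{equation}\label{eq:fluxlow}
\E(v,\chi)\ge\E(v,\phi)\ge\sum_ia_i2^{1-p_i}[\phi]_i^{p_i}\ge c>0,
\end{equation}
with $c$ independent of $g$, $R$ and $r$.

To bound $\E(v,\chi)$ from above, we apply Lemma~\ref{lem:energy} to $v$ with $\psi\coloneqq2t\chi(\cdot/2)$. This gives
\[
E(\min\{v,\psi\})+T\le CtS .
\]
In the annulus $A\coloneqq B_{4r}\setminus B_r$ we have $\min\{v,\psi\}=v\le t$ and $\psi-v\ge t$. If $x\in A$ and $v(y)>4t$, the bracket in $T$ is at least $\big((\frac34)^{p_i-1}-(\frac12)^{p_i-1}\big)v(y)^{p_i-1}$. Hence $T\ge c\,t\,r^{-s_ip_i}\int_{\{v>4t\}}v^{p_i-1}\,dy$ for $i\in F$, and so
\begin{equation}\label{eq:tail}
r^{-s_ip_i}\int_{B_{3r}}v^{p_i-1}\,dx\le CS\qquad\text{for }i\in F .
\end{equation}

We now estimate $\E_i(v,\chi)$. A local term, or the part of a fractional term coming from $A\times A$, is at most
\[
[\min\{v,\psi\}]_i^{p_i-1}[\chi]_i\le t^{-1}\big([\min\{v,\psi\}]_i^{p_i}+[t\chi]_i^{p_i}\big)\le CS .
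\]
The remaining pairs with $|x|<|y|$ and $\D\chi\ne0$ satisfy $|x|<3r$, $|y|>2r$, $|x-y|\ge|y|/4$ and $0\le\D v\le v(x)$. By \eqref{eq:tail}, they contribute at most $CS$.

Together with \eqref{eq:fluxlow}, this bounds $S$ from below by a positive constant. Hence $tr^\kappa\ge c_0$, and letting $t\to v(r)$ proves \eqref{eq:had}. Taking $g=0$ and $R$ large, we get the bound for $u$, and also $m(r)\ge c_0r^{-\kappa}$ for $r\ge r_0$. By Lemma~\ref{lem:zero}, this forces $\kappa>0$.
\end{proof}

\subsection{Proof of the Liouville-type theorem}
We sort the levels of $v$ according to which dilate of $U$ is comparable to $v$ there. Proposition~\ref{prop:var} is then applied once for each dilate.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
We already know that $\kappa>0$. Let $\ell_0\coloneqq\min\{8^{-\kappa}/2,\ c_0r_0^{-\kappa}\}$. Let $g\not\equiv0$ be Lipschitz, with compact support in $(0,\ell_0)$ and $0\le g\le f$. By monotone convergence, it suffices to bound $\int g(\ell)\ell^{-1-\qL}\,d\ell$ independently of $g$.

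\step1 Decomposition of the levels. Let $\ell_1\coloneqq\min\supp g$, and choose $r_1$ with $m(r_1)<\ell_1$. Fix $R>4r_1$ so large that
\[
(c_0/\ell_1)^{1/\kappa}\le R/8,\qquad U(R/(4r_1))<\ell_1 .
\]
Let $v$ be given by Lemma~\ref{lem:radial}. For $\ell\in\supp g$, let $r(\ell)$ be the largest radius at which $v=\ell$. By \eqref{eq:had},
\[
(c_0/\ell)^{1/\kappa}\le r(\ell)\le r_1 .
\]
Hence $\supp g$ is covered by the sets
\[
I_\rho\coloneqq\big\{\ell\in\supp g:\ \rho/2<(2\ell)^{1/\kappa}r(\ell)\le\rho\big\},\qquad\rho\in2^{\mathbb Z},\quad(2c_0)^{1/\kappa}\le\rho\le2r_1 .
\]
We will prove that, for each such $\rho$,
\begin{equation}\label{eq:dyadic}
\int_{I_\rho}g(\ell)\,\ell^{-1-\qL}\,d\ell\le CA_\rho,\qquad A_\rho\coloneqq\sum_ia_i\rho^{-s_ip_i},
\end{equation}
with $C$ depending only on $N$ and $\{(s_i,p_i)\}_{i=1}^n$. The sum of $A_\rho$ over all dyadic $\rho\ge(2c_0)^{1/\kappa}$ is finite and independent of $g$. So \eqref{eq:dyadic} completes the proof.

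\step2 A bound for $Q$. Fix $\rho$ and let $v_\rho\coloneqq v(\rho\,\cdot)$. In the rest of the proof, $\Lc$, $E$, $\E$ and $Q$ are formed with the weights $a_i\rho^{-s_ip_i}$. Then $\Lc v_\rho\ge g(v_\rho)$ in $B_{R/\rho}$. Set
\[
\eta\coloneqq U(R/(2\rho))<\ell_1,\qquad V\coloneqq v_\rho+\eta,\qquad h\coloneqq\min\{V/U,1\}.
\]
Since $V\ge\eta$, we have $1-h\in\X(B_{R/\rho})$. Moreover, $Uh=\min\{V,U\}\le V$, with equality on $\{h<1\}$. By \ref{P3}, \eqref{eq:Q} and \eqref{eq:Umeas},
\[
0\le\E(V,1-h)\le\E(Uh,1-h)\le-Q(h)+CA_\rho .
\]
Choose $\zeta$ as in \eqref{eq:zeta} with $L=2$, and with $\zeta=1$ for $4\le|x|\le R/\rho$. Proposition~\ref{prop:var} then gives
\begin{equation}\label{eq:Evar}
E(Uh_t)\le E(Uh)+CA_\rho t+o(t)\qquad\text{as }t\to0^+ .
\end{equation}

\step3 An outward variation. Let $t>0$ be small, and set
\[
\psi_t\coloneqq Uh_t+\kappa t,\qquad\varphi_t\coloneqq(\psi_t-V)_+ .
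\]
The support of $\varphi_t$ lies in $\{U\ge\eta-\kappa t\}$, so $\varphi_t\in\X(B_{R/\rho})$. By \eqref{eq:X}, $U\circ\Phi_{-t}\le U+\kappa t$. Since $h\le1$ and $Uh$ is non-increasing, it follows that
\begin{equation}\label{eq:psi}
\psi_t\ge(Uh)\circ\Phi_{-t}\ge Uh .
\end{equation}

Write $\min\{V,\psi_t\}=Uh+\phi$. By \eqref{eq:psi}, $\phi\ge0$. On $\{V\le U\}$ we have $\phi=0$. On $\{V>U\}$ we have $Uh=U$ and $\phi\le\psi_t-U\le\kappa t$. Finally, $\phi=\kappa t$ near infinity, so $\phi-\kappa t\in\X$. Using \ref{P1}, \ref{P3} and \eqref{eq:Umeas} in turn, we get
\[
E(\min\{V,\psi_t\})-E(Uh)\ge\E(Uh,\phi)\ge\E(U,\phi)=\E(U,\phi-\kappa t)\ge-CA_\rho t .
\]
Since $E(\psi_t)=E(Uh_t)$, Lemma~\ref{lem:energy} and \eqref{eq:Evar} yield
\begin{equation}\label{eq:upper}
\int g(v_\rho)\,\varphi_t\,dx\le E(\psi_t)-E(\min\{V,\psi_t\})\le CA_\rho t+o(t).
\end{equation}

\step4 Integration over the levels. Let $\ell\in I_\rho$ and $r_\ell\coloneqq r(\ell)/\rho$. By the definitions of $I_\rho$ and $\ell_0$,
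\begin{equation}\label{eq:rl}
4\le\tfrac12(2\ell)^{-1/\kappa}<r_\ell<R/\rho,\qquad U(r_\ell)\ge2\ell>\ell+\eta .
\end{equation}
Thus $Uh\ge\ell+\eta$ in $B_{r_\ell}$. By \eqref{eq:psi},
\[
V<\ell+\eta\le\psi_t\qquad\text{in the shell }S_{\ell,t}\coloneqq\Phi_t(B_{r_\ell})\setminus\overline{B_{r_\ell}} .
\]
So $\varphi_t(x)$ is at least the Lebesgue measure of $\{\ell\in I_\rho:\ x\in S_{\ell,t}\}$. By Fubini's theorem,
\[
\int g(v_\rho)\,\varphi_t\,dx\ge\int_{I_\rho}\int_{S_{\ell,t}}g(v_\rho)\,dx\,d\ell .
\]
As $t\to0^+$, the continuity of $v$ gives $g(v_\rho)\to g(\ell)$ uniformly in $S_{\ell,t}$. Since $|X|=|x|^{1+\kappa}$ near $\{|x|=r_\ell\}$, we also have $|S_{\ell,t}|/t\to|S^{N-1}|\,r_\ell^{N+\kappa}$. Fatou's lemma and \eqref{eq:upper} give
\[
\int_{I_\rho}g(\ell)\,r_\ell^{N+\kappa}\,d\ell\le CA_\rho .
\]
By \eqref{eq:rl}, $r_\ell^{N+\kappa}\ge c\,\ell^{-1-\qL}$, and \eqref{eq:dyadic} follows.
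\end{proof}

%=====================================================================
\section{Examples}\label{sec:examples}

We close with three situations that lie outside the results of \cite{DPPQ26,Zhu26}. Each conclusion holds both in $\RN$ and in exterior domains.

\begin{example}[Logarithmic corrections]
In $\R^5$, consider the operator $-\Delta+(-\Delta_3)^{1/3}+(-\Delta)^{3/4}$ from \cite{DPPQ26}, for which $\kappa=7/2$ and $\qL=10/7$. Suppose that $f(t)=t^{10/7}|\log t|^{-\alpha}$ near zero. Then positive super-solutions exist if and only if $\alpha>1$. The endpoint theorem of \cite{Zhu26} corresponds to $\alpha=0$.
\end{example}

\begin{example}[A summand with $s_ip_i\ge N$]
In $\R^2$, let $\Lc=-\Delta+(-\Delta_3)^{1/3}$. Here $\kappa_1=0$ and $\kappa_2=1/2$. So $\Lc u\ge u^q$ has a positive solution exactly when $q>4$, although the Laplacian alone admits none for any $q>0$.
\end{example}

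\begin{example}[Oscillating nonlinearities]
Let $\kappa>0$. Add to $t^{\qL+1}$ continuous peaks of height $j$ at the points $2^{-j}$, so narrow that \eqref{eq:C} still holds. The resulting $f$ is unbounded near zero, and yet there is a positive super-solution that tends to zero at infinity. In the opposite direction, there is no positive super-solution if $f(t)=t^{\qL}\sin^2(1/t)+e^{-1/t}$ near zero, although $\liminf_{t\to0^+}f(t)t^{-q}=0$ for every $q$.
\end{example}

\end{document}
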